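\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[A direct proof of linear damping in flowing plasma]
{A direct proof of linear damping in flowing plasma with strong sheared magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

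\begin{abstract}
We give a short proof of the vertical damping theorem of Liu, Masmoudi, Zhai and Zhao
for the ideal MHD equations linearized at a periodic sheared equilibrium satisfying
the Stern condition. The uniform resolvent bound follows directly from a maximum
principle for the total pressure and a Hardy inequality, and it requires less
regularity of the data. The same bound gives their horizontal depletion theorem in a
corrected form: each Els\"asser variable is depleted exactly at the critical points
of its own transport speed.
\end{abstract}

\maketitle

\section{Introduction}

Alfv\'en waves on neighboring lines of a sheared magnetic field travel at different
speeds. The resulting phase mixing damps the motion across the field even in the
absence of dissipation. We give an elementary proof of this effect for non-monotone
profiles.

\subsection{The linearized MHD system}

On $\T^2$, the incompressible ideal MHD equations linearized at the velocity
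$(u(y),0)$ and the magnetic field $(b(y),0)$ read
\begin{equation}\label{eq:MHD}
\left\{\begin{aligned}
&\pa_tU+u\pa_xU-b\pa_xH+(u'U_2-b'H_2)e_1+\nabla\Pi=0,\\
&\pa_tH+u\pa_xH-b\pa_xU+(b'U_2-u'H_2)e_1=0,\\
&\nabla\cdot U=\nabla\cdot H=0,
\end{aligned}\right.
\end{equation}
where $\Pi$ is the total pressure and $e_1=(1,0)$. Fix a wave number $\al\ne0$ in
$x$, and write the corresponding Fourier coefficients as
\[
(\wh U_1,\wh U_2)=(\pa_y\wh\psi,-i\al\wh\psi),\qquad
(\wh H_1,\wh H_2)=(\pa_y\wh\phi,-i\al\wh\phi).
\]
Put $\Delta_\al=\pa_y^2-\al^2$ and $\cA_af=a\Delta_\al f-a''f$. Then
$X=(\wh\psi,\wh\phi)$ satisfies
\begin{equation}\label{eq:X}
\pa_tX=-i\al M_\al X,\qquad
M_\al\begin{pmatrix}\psi\\ \phi\end{pmatrix}
=\begin{pmatrix}\Delta_\al^{-1}(\cA_u\psi-\cA_b\phi)\\ u\phi-b\psi\end{pmatrix}.
\end{equation}
This is the system (1.5)--(1.6) of \cite{LMZZ}, after canceling $\Delta_\al$ in the
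second row.

Damping by phase mixing goes back to Tataronis and Grossmann \cite{TG}. Ren and Zhao
\cite{RZ} proved it for $u=0$ and a positive monotone $b$. When $b$ changes sign,
magnetic islands may be generated \cite{ZZZ} or destroyed \cite{RWZ}. Non-monotone
profiles under the Stern condition $|u|<b$ were treated by Liu, Masmoudi, Zhai and
Zhao \cite{LMZZ}, and we know of no other proof of their theorem. The recent work of
Li \cite{Li} gives sharp rates in a different setting, namely on $\T\times\R$ with
$b$ constant and $u'$ positive and slowly varying.

\medskip
\noindent{\bf Notations:} We set $Z_\pm=u\pm b$ and write $\|\cdot\|$ for the norm of
$L^2(\T)$. The constants in $\lesssim$ and $\sim$ may depend on $u$, $b$ and $\al$,
but not on the data or on the spectral parameter. Results of \cite{LMZZ} are quoted
and numbered as in the arXiv version.

\subsection{Vertical damping and horizontal depletion}

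The following is \cite[Theorem 1.1]{LMZZ}, with $H^2$ data in place of $H^3$ data.

\begin{theorem}[Vertical damping]\label{thm:damping}
Suppose that $u,b\in C^3(\T)$, that $b>|u|$, and that $Z_+$ and $Z_-$ have only
non-degenerate critical points. For each $\al\neq0$, the solution of \eqref{eq:X}
with data $X_0=(\wh\psi_0,\wh\phi_0)\in H^2\times H^2$ satisfies
\begin{equation}\label{eq:main}
\big\|(\wh\psi,\wh\phi)\big\|_{H^1_t(\R;L^2_y)}
\le C_\al\big\|(\wh\psi_0,\wh\phi_0)\big\|_{H^2_y}.
\end{equation}
Consequently $\|(\wh U_2,\wh H_2)(t)\|_{L^2_y}\to0$ as $t\to\infty$.
\end{theorem}

\begin{remark}\label{rem:energy}
Estimate \eqref{eq:main} even holds with $H^1_y$ on the right, that is, for all data
of finite energy. Moreover $\|(\wh U,\wh H)(t)\|\sim\|(\wh U,\wh H)(0)\|$ uniformly in
$t$ and in $\al\in\mathbb Z\setminus\{0\}$, which is asked for in
\cite[Remark 1.4]{LMZZ}. These two facts are proved in Appendix \ref{app:energy} and
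are not used elsewhere.
\end{remark}

As in \cite{LMZZ}, Theorem \ref{thm:damping} follows by Plancherel's theorem from a
bound, uniform as $c$ approaches the real axis, for the Sturmian equation
\[
(P\Phi')'-\al^2P\Phi=F,\qquad P=(Z_+-c)(Z_--c).
\]
We take this reduction and the auxiliary unknown $P\Phi'$ from \cite{LMZZ}. The general
scheme was used for the Euler equations by Wei, Zhang and Zhao \cite{WZZ}. What is new
here is the proof of the uniform bound, which occupies most of \cite{LMZZ}. We obtain
it from two inequalities.
\begin{enumerate}
\item The flux $P\Phi'$, which is essentially the total pressure, obeys a maximum
principle. It can only be large if it is large at a nearly resonant point, and there
the imaginary part of the energy identity controls it. This gives
$\|P\Phi'\|_{L^\infty}^2\lesssim\|F\|\|\Phi\|+\|F\|^2$, with no assumption on the
critical points.
\item A Hardy inequality gives $\|\Phi\|\lesssim\|P\Phi\|+\|P\Phi'\|_{H^1}$ for every
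function $\Phi$. Its model case is the Fourier transform of the radial case of an
estimate of Kato and Yajima \cite{KY}, and we include the short proof.
\end{enumerate}
One integration by parts then closes the estimate. The table shows what this replaces.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{0.19\textwidth}|p{0.47\textwidth}|p{0.22\textwidth}|}
\hline
Step & In \cite{LMZZ} & Here\\
\hline
Uniform bound & Contradiction, compactness and identification of weak limits
(Lemmas 3.3--3.5, Appendix B) & Lemma \ref{lem:max} and Section \ref{sec:close}\\
\hline
Critical points & Several regimes for $c$, homogeneous solutions, a $4\times4$
matching system and its asymptotics (Section 3.2, Appendix A) &
Lemmas \ref{lem:model} and \ref{lem:hardy}, for all $c$ at once\\
\hline
Limit $\im c\to0$ & Existence of boundary values (Proposition 3.2) & Not needed\\
\hline
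\end{tabular}
\end{center}
\smallskip

The second result of \cite{LMZZ} concerns the horizontal components. It is an analogue
of vorticity depletion for the Euler equations, which was predicted in \cite{BM} and
proved in \cite{WZZ}; see \cite{BCJ} for optimal rates. Note from \eqref{eq:MHD} that
$U_1\mp H_1$ is transported with speed $Z_\pm$.

\begin{theorem}[Horizontal depletion]\label{thm:depletion}
Let $u,b,\al$ be as in Theorem \ref{thm:damping}. Fix $y_0\in\T$ and a choice of sign.
\begin{enumerate}
\item If $Z_\pm'(y_0)=0$, then for all $X_0\in H^2\times H^2$ and $4<r<\infty$,
\[
\big\|(\wh U_1\mp\wh H_1)(\cdot,y_0)\big\|_{W^{1,r}(\R)}\le C_{\al,r}\|X_0\|_{H^2}.
\]
In particular $(\wh U_1\mp\wh H_1)(t,y_0)\to0$ as $t\to\infty$.
\item If $Z_\pm'(y_0)\ne0$, then there is $X_0\in H^3\times H^3$ for which
$(\wh U_1\mp\wh H_1)(t,y_0)$ does not tend to $0$ as $t\to\infty$.
\end{enumerate}
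\end{theorem}

\begin{remark}
It is stated in \cite[Theorem 1.6]{LMZZ} that both $\wh U_1(t,y_0)$ and
$\wh H_1(t,y_0)$ tend to zero whenever $y_0$ is critical for $Z_+$ \emph{or} $Z_-$.
Part (1) proves this when $y_0$ is critical for both, which is automatic if $u$ or $b$
is constant. Part (2) shows that it is false otherwise, for instance when $u=\sin y$,
$b=2+\cos y$ and $y_0=\pi/4$. The reason is that the bound
$|\Phi'(y_0)|\lesssim|P(y_0)|^{-3/4}$ of \cite[Lemmas 3.4 and 3.6]{LMZZ} is established
for $c$ near the critical value, and it fails for $c$ near the value of the other
profile at $y_0$. Our proof of (1) uses the same exponent $3/4$.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:rep} expresses the solution through the Sturmian equation. Section
\ref{sec:unif} proves the uniform bound, and Section \ref{sec:proofs} deduces damping
and depletion. The appendices contain the counterexample of Theorem
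\ref{thm:depletion}(2) and the proof of Remark \ref{rem:energy}. No result of
\cite{LMZZ} is assumed.

\section{The Sturmian equation and the representation formula}\label{sec:rep}

The product rule gives
\begin{equation}\label{eq:A}
\cA_af=\Delta_\al(af)-2(a'f)',\qquad \cA_a(af)=(a^2f')'-\al^2a^2f.
\end{equation}
By the first identity, $M_\al$ is bounded on $H^k\times H^k$ for $k=0,1,2$, and so
$X(t)=e^{-i\al tM_\al}X_0$. By the second, the equation
$(c-M_\al)(\Psi_1,\Phi_1)=X_0$ in $H^2\times H^2$ is equivalent to
\begin{gather}
\Psi_1=(u-c)\Phi+\wh\phi_0/b,\qquad \Phi_1=b\Phi,\label{eq:subst}\\
L_c\Phi:=(P\Phi')'-\al^2P\Phi=F,\qquad P=(u-c)^2-b^2,\label{eq:sturm}
\end{gather}
with
\begin{equation}\label{eq:F}
F=-\Delta_\al\wh\psi_0-\cA_{u-c}(\wh\phi_0/b).
\end{equation}

The Stern condition enters through the following normalization. Let
$\gamma=\frac12\min(b-|u|)>0$. For $c=\lambda+i\ep$ set
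\[
(Z,\wt Z,c_*)=
\begin{cases}(Z_+,Z_-,-\gamma)&\text{if }\lambda\ge0,\\
(Z_-,Z_+,\gamma)&\text{if }\lambda<0,\end{cases}
\]
so that
\begin{equation}\label{eq:gap}
|c-c_*|\ge\gamma,\qquad |\wt Z-c|\ge2\gamma,\qquad |u-c_*|<b.
\end{equation}
Define $p=P/(c-c_*)$. Then
\begin{equation}\label{eq:p}
p=c+c_*-2u-\frac{b^2-(u-c_*)^2}{c-c_*},\qquad
\im p=\ep\Big(1+\frac{b^2-(u-c_*)^2}{|c-c_*|^2}\Big).
\end{equation}
Hence for $\ep\ne0$ the form $\int_\T p\,(f'\overline{g'}+\al^2f\bar g)\dd y$ is
coercive on $H^1$. By the Lax--Milgram lemma, \eqref{eq:sturm} has a unique solution
$\Phi\in H^1$ for each $F\in L^2$, and $\Phi\in H^2$ because $P$ does not vanish.

Thus $M_\al$ has real spectrum on $H^2\times H^2$, so that
$\|X(t)\|_{H^2}=O(e^{\delta|t|})$ for every $\delta>0$. Writing
$R(c)=(c-M_\al)^{-1}$, we obtain
\begin{equation}\label{eq:laplace}
R(c)X_0=-i\al\int_0^{\pm\infty}e^{i\al ct}X(t)\dd t\qquad\text{if }\pm\al\im c>0.
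\end{equation}
Fix $\Lambda>\max\{\|M_\al\|_{H^2\to H^2},\|Z_\pm\|_{L^\infty}\}$. For $0<\ep\le1$ let
\[
J_\ep(\lambda)=\big(R(\lambda-i\ep)-R(\lambda+i\ep)\big)X_0
=2i\ep R(\lambda-i\ep)R(\lambda+i\ep)X_0 .
\]
The Neumann series shows that
\begin{equation}\label{eq:tail}
\|J_\ep(\lambda)\|_{H^2}\lesssim\lambda^{-2}\|X_0\|_{H^2}\qquad
\text{for }|\lambda|\ge\Lambda.
\end{equation}
Fourier inversion in \eqref{eq:laplace} now gives, in $H^2\times H^2$,
\begin{equation}\label{eq:rep}
e^{-\ep|\al t|}X(t)=\frac1{2\pi i}\int_\R e^{-i\al\lambda t}J_\ep(\lambda)\dd\lambda .
\end{equation}

\section{Uniform estimates}\label{sec:unif}

Let $\Omega=\{\lambda+i\ep:\ |\lambda|\le\Lambda,\ 0<|\ep|\le1\}$. Both theorems rest
on the following bound.

\begin{proposition}\label{prop:unif}
For all $c\in\Omega$ and $F\in L^2$, the solution of \eqref{eq:sturm} satisfies
\[
\|\Phi\|+\|P\Phi'\|_{H^1}\lesssim\|F\|.
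\]
\end{proposition}

By complex conjugation we may assume in this section that $\ep>0$. With
$G=F/(c-c_*)$, equation \eqref{eq:sturm} becomes
\begin{equation}\label{eq:system}
q=p\Phi',\qquad q'=\al^2p\Phi+G.
\end{equation}
Write $p=p_1+ip_2$ with $p_1,p_2$ real. By \eqref{eq:gap} and \eqref{eq:p},
\begin{equation}\label{eq:pbounds}
|c-c_*|\sim1,\qquad \|p\|_{C^1}\lesssim1,\qquad \ep\le p_2\lesssim\ep .
\end{equation}

\subsection{A maximum principle for $q$}

\begin{lemma}\label{lem:max}
We have $\|q\|_{L^\infty}\lesssim\|G\|^{1/2}\|\Phi\|^{1/2}+\|G\|$.
\end{lemma}

\begin{proof}
The imaginary part of the identity
$\int p\,(|\Phi'|^2+\al^2|\Phi|^2)=-\int G\overline\Phi$ gives
$\ep\|\Phi\|_{H^1}^2\lesssim\|G\|\|\Phi\|$. It therefore suffices to show that
\begin{equation}\label{eq:mu}
\mu:=\|q\|_{L^\infty}\lesssim\ep^{1/2}\|\Phi\|_{H^1}+\|G\|.
\end{equation}
Multiplying $\Phi$ and $G$ by a constant of modulus one, we may assume that
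$q(y_*)=\mu>0$ at some point $y_*$. Let $\cI$ be the connected component of
$\{y\in\T:\re q>\mu/2\}$ containing $y_*$.

\emph{Case 1: $|p_1(z)|\le2p_2(z)$ for some $z\in\cI$.} By \eqref{eq:pbounds},
$|p|\lesssim\ep$ on $[z,z+\ep]$. Hence
\[
\frac\mu2\le|q(z)|\le\int_z^{z+\ep}\Big(\frac{|q|}\ep+|q'|\Big)\dd y
\lesssim\int_z^{z+\ep}\big(|\Phi'|+\ep|\Phi|+|G|\big)\dd y,
\]
and \eqref{eq:mu} follows from the Cauchy--Schwarz inequality.

\emph{Case 2: $|p_1|>2p_2$ on $\cI$.} Then $p_1$ has a constant sign $\kappa$ on
$\cI$. The function $v=\kappa\re\Phi$ is strictly increasing there, since
\[
|p|^2v'=\kappa\re(q\bar p)=|p_1|\re q+\kappa p_2\im q>2p_2\cdot\frac\mu2-p_2\mu=0 .
\]
As $v$ is periodic, $\cI\ne\T$. So $\cI$ is an arc $(y_1,y_2)$, with $\re q=\mu/2$ at
both ends. On this arc,
\[
\re q'=\al^2|p_1|v+h,\qquad h:=\re G-\al^2p_2\im\Phi .
\]
If $v(y_*)\ge0$, then $v\ge0$ on $(y_*,y_2)$, and integration gives
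$-\mu/2\ge\int_{y_*}^{y_2}h$. If $v(y_*)<0$, then $v<0$ on $(y_1,y_*)$, and
integration gives $\mu/2\le\int_{y_1}^{y_*}h$. Either way
$\mu\le2\|h\|_{L^1}\lesssim\ep\|\Phi\|+\|G\|$, which implies \eqref{eq:mu}.
\end{proof}

\subsection{A Hardy inequality}

We begin with a quadratic profile. On the Fourier side, the next lemma is the radial
case of the uniform bound for $|x|^{-1}(-\Delta-z)^{-1}|x|^{-1}$ on $L^2(\R^3)$; see
\cite{KY,Simon}.

\begin{lemma}\label{lem:model}
For every $z\in\mathbb C$ and every compactly supported $f=f(s)\in H^2(\R)$,
\[
\|f\|_{L^2(\R)}\le4\big\|\big((s^2-z)f'\big)'\big\|_{L^2(\R)} .
\]
\end{lemma}

\begin{proof}
Write $z=\sigma^2$ with $\im\sigma\ge0$. Let $W(k)$ and $g(k)$ be the Fourier
transforms of $f'$ and $(s^2-z)f'$. Then $g\in L^1$, the functions $W$ and $W'$ vanish
at infinity, and
\[
W''+\sigma^2W=-g,\qquad W(0)=0.
\]
Thus $V=W'-i\sigma W$ solves $V'+i\sigma V=-g$, and for $k>0$,
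\[
W(k)=\int_0^ke^{i\sigma(k-l)}V(l)\dd l,\qquad
V(k)=\int_k^\infty e^{i\sigma(l-k)}g(l)\dd l .
\]
Both exponentials have modulus at most $1$. The classical Hardy inequality says that
$h\mapsto k^{-1}\int_0^kh(l)\dd l$ and its adjoint
$h\mapsto\int_k^\infty l^{-1}h(l)\dd l$ have norm $2$ on $L^2(0,\infty)$. Therefore
\[
\|W/k\|_{L^2(0,\infty)}\le2\|V\|_{L^2(0,\infty)}\le4\|kg\|_{L^2(0,\infty)} .
\]
Replacing $f(s)$ by $f(-s)$ gives the same bound between $W/k$ and $kg$ on
$(-\infty,0)$. Plancherel's theorem completes the proof.
\end{proof}

\begin{lemma}\label{lem:hardy}
Let $Z\in C^3(\T)$ be real, with only non-degenerate critical points. Then for all
$c\in\mathbb C$ and $f\in H^2(\T)$,
\[
\|f\|\le C_Z\big(\|(Z-c)f\|+\|(Z-c)f'\|_{H^1}\big).
\]
\end{lemma}

\begin{proof}
Let $N$ be the sum in parentheses. Integration by parts gives
\begin{equation}\label{eq:Zprime}
\|Z'f\|^2=-\int_\T(Z-c)\big(Z''|f|^2+2Z'\re(f'\bar f)\big)\dd y\lesssim N\|f\|.
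\end{equation}
Consider one of the finitely many critical points, say $y=0$. Near it,
$Z(y)-Z(0)=\pm y^2h(y)$ with $h\in C^1$ positive. The function $s=y\sqrt h$ is a $C^2$
coordinate near $0$, because $s'=\pm Z'/(2y\sqrt h)$ is $C^1$ and positive. Let $\chi$
be a smooth cutoff supported in this chart and equal to $1$ near $0$. Neither $s$ nor
$\chi$ depends on $c$. With $z=\pm(c-Z(0))$,
\[
(s^2-z)\pa_s(\chi f)=\pm\frac1{s'}\big(\chi\,(Z-c)f'+\chi'\,(Z-c)f\big).
\]
Since $((Z-c)f)'=Z'f+(Z-c)f'$, the right side has $H^1$ norm $\lesssim N+\|Z'f\|$.
Lemma \ref{lem:model} thus gives $\|\chi f\|\lesssim N+\|Z'f\|$. Outside the sets where
these cutoffs equal $1$, we have $|Z'|\gtrsim1$. Summing and using \eqref{eq:Zprime},
\[
\|f\|\lesssim N+\|Z'f\|\lesssim N+N^{1/2}\|f\|^{1/2},
\]
and the lemma follows from Young's inequality.
\end{proof}

\subsection{Proof of Proposition \ref{prop:unif}}\label{sec:close}

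Multiply the second equation in \eqref{eq:system} by $\overline{p\Phi}$ and integrate
by parts, using $(p\Phi)'=p'\Phi+q$. This gives
\begin{equation}\label{eq:ibp}
\|q\|^2+\al^2\|p\Phi\|^2
=-\int_\T\big(q\,\overline{p'\Phi}+G\,\overline{p\Phi}\big)\dd y
\lesssim(\|q\|+\|G\|)\|\Phi\|.
\end{equation}
We claim that $\|\Phi\|\lesssim\|G\|$. By homogeneity let $\|\Phi\|=1$. We may assume
that $\eta:=\|G\|\le1$. Lemma \ref{lem:max}, \eqref{eq:ibp} and \eqref{eq:system} give
in turn
\[
\|q\|\lesssim\eta^{1/2},\qquad \|p\Phi\|\lesssim\eta^{1/4},\qquad
\|q'\|\lesssim\eta^{1/4}.
\]
By \eqref{eq:gap}, the quotient $(Z-c)/p=(c-c_*)/(\wt Z-c)$ is bounded in $C^1$.
Lemma \ref{lem:hardy} therefore yields
\[
1=\|\Phi\|\lesssim\|p\Phi\|+\|q\|_{H^1}\lesssim\eta^{1/4}.
\]
So $\eta\gtrsim1$, which is the claim. Lemma \ref{lem:max} and \eqref{eq:system} then
give $\|q\|_{H^1}\lesssim\|G\|$. Since $|c-c_*|\sim1$, the proposition follows. \qed

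\section{Linear damping and depletion}\label{sec:proofs}

Normalize $\|X_0\|_{H^2}=1$. For $c\in\Omega$, the function $F$ in \eqref{eq:F}
satisfies $\|F\|\lesssim1$. With $Q=P\Phi'$, Proposition \ref{prop:unif} gives
\begin{equation}\label{eq:bound}
\|\Phi\|+\|Q\|_{H^1}\lesssim1\qquad\text{for }c\in\Omega .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:damping}]
By \eqref{eq:subst}, \eqref{eq:bound} and \eqref{eq:tail}, we have
$\|J_\ep(\lambda)\|\lesssim(1+\lambda^2)^{-1}$ for all $\lambda\in\R$ and $0<\ep\le1$.
Plancherel's theorem applied to \eqref{eq:rep} gives
\[
\int_\R e^{-2\ep|\al t|}\|X(t)\|^2\dd t
\lesssim\int_\R\|J_\ep(\lambda)\|^2\dd\lambda\lesssim1 .
\]
Let $\ep\to0$ by monotone convergence. Since
$\|\pa_tX\|=|\al|\|M_\al X\|\lesssim\|X\|$, we obtain \eqref{eq:main}. It follows that
$\|(\wh U_2,\wh H_2)(t)\|^2=\al^2\|X(t)\|^2$ belongs to $W^{1,1}(\R)$, so it tends to
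zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depletion}(1)]
We treat the upper sign. For the lower sign, exchange $Z_+$ and $Z_-$ and replace
$\Psi_1-\Phi_1$ by $\Psi_1+\Phi_1$. By \eqref{eq:subst},
\begin{equation}\label{eq:els}
\pa_y(\Psi_1-\Phi_1)=\frac Q{Z_+-c}+Z_-'\Phi+(\wh\phi_0/b)' .
\end{equation}
Let $c\in\Omega$. By \eqref{eq:bound}, both $P\Phi^2$ and its derivative
$P'\Phi^2+2Q\Phi$ are bounded in $L^1$. Hence
\begin{equation}\label{eq:point}
|\Phi(y)|\lesssim|P(y)|^{-1/2}\qquad\text{for every }y\in\T.
\end{equation}
Now let $Z_+'(y_0)=0$ and put $\ell=|Z_+(y_0)-c|^{1/2}\lesssim1$. We regard functions
on $\T$ as periodic functions on $\R$. For $|y-y_0|\le\ell$ we have $|P|\lesssim\ell^2$
and $|P'|\lesssim\ell$. Take a smooth $\rho$ supported in this interval, with
$\int\rho=1$, $|\rho|\lesssim\ell^{-1}$ and $|\rho'|\lesssim\ell^{-2}$. Then
$|(\rho P)'|\lesssim1$, and so
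\[
|Q(y_0)|=\Big|\int\rho\,\big(Q(y_0)-Q\big)\dd y-\int(\rho P)'\Phi\dd y\Big|
\lesssim\ell^{1/2}\big(\|Q'\|+\|\Phi\|\big)\lesssim\ell^{1/2}.
\]
Inserting this and \eqref{eq:point} into \eqref{eq:els}, and using \eqref{eq:gap}, we
find
\[
|\pa_y(\Psi_1-\Phi_1)(y_0)|\lesssim|P(y_0)|^{-3/4}
\lesssim|\lambda-Z_+(y_0)|^{-3/4}+|\lambda-Z_-(y_0)|^{-3/4}.
\]
Let $T$ be the bounded functional $(\psi,\phi)\mapsto(\psi-\phi)'(y_0)$ on
$H^2\times H^2$. The last bound and \eqref{eq:tail} show that $TJ_\ep$ is bounded in
$L^{r'}(\R)$ uniformly in $\ep$, where $r'=r/(r-1)<4/3$. Apply $T$ to \eqref{eq:rep},
use the Hausdorff--Young inequality, and let $\ep\to0$. This bounds
$TX(t)=(\wh U_1-\wh H_1)(t,y_0)$ in $L^r(\R)$. The same estimate for the data
$-i\al M_\al X_0$ bounds its time derivative. Finally, functions in $W^{1,r}(\R)$
vanish at infinity.
\end{proof}

\appendix

\section{Absence of depletion at non-critical points}

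We prove Theorem \ref{thm:depletion}(2) for the upper sign, the other case being
symmetric. Let $Z_+'(y_0)\ne0$, $\lambda_0=Z_+(y_0)$ and $c=\lambda_0+i\ep$, where
$\ep\to0$ with $\al\ep>0$. The function $\Theta_\ep=\Log(Z_+-c)$ belongs to $C^3(\T)$,
and
\[
P\Theta_\ep'=(Z_--c)Z_+',\qquad
F_\ep:=L_c\Theta_\ep=\big((Z_--c)Z_+'\big)'-\al^2(Z_--c)(Z_+-c)\Log(Z_+-c).
\]
The function $w\Log w$ extends continuously from the open upper or lower half-plane to
its closure, so $F_\ep$ converges uniformly to some $F_0$. Also
$|F_\ep'|\lesssim1+\big|\log|Z_+-\lambda_0|\big|$. This bound lies in $L^2$, because
$Z_+-\lambda_0$ has finitely many zeros, each of order at most two. Hence
$F_0\in H^1$, and
\[
X_0:=(-\Delta_\al^{-1}F_0,\,0)\in H^3\times H^3 .
\]
For these data $F=F_0$ in \eqref{eq:F}, so $L_c(\Phi-\Theta_\ep)=F_0-F_\ep\to0$ in
$L^2$. Proposition \ref{prop:unif} gives $Q-P\Theta_\ep'\to0$ in $H^1$, and therefore
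$Q(y_0)\to-2b(y_0)Z_+'(y_0)$. By \eqref{eq:laplace}, \eqref{eq:els} and
\eqref{eq:point},
\begin{align*}
\al\ep\int_0^\infty e^{-\al\ep t}e^{i\al\lambda_0t}(\wh U_1-\wh H_1)(t,y_0)\dd t
&=i\ep\,\pa_y(\Psi_1-\Phi_1)(y_0)\\
&=-Q(y_0)+O(|\ep|^{1/2})\ \longrightarrow\ 2b(y_0)Z_+'(y_0)\ne0 .
\end{align*}
If the continuous function $(\wh U_1-\wh H_1)(t,y_0)$ tended to zero as $t\to\infty$,
the left side would tend to zero as well. \qed

\section{Proof of Remark \ref{rem:energy}}\label{app:energy}

Let $m=b^2-u^2>0$ and $B_a(f,g)=\int_\T a\,(f'\overline{g'}+\al^2f\bar g)\dd y$. For
$X=(\psi,\phi)\in H^1\times H^1$ put
\[
\xi=\phi/b,\qquad \zeta=u\xi-\psi,\qquad \|X\|_E^2=B_m(\xi,\xi)+B_1(\zeta,\zeta).
\]
This is the energy of the Lagrangian displacement, in the sense of Frieman and
Rotenberg \cite{FR}. It is equivalent to $\|\pa_yX\|^2+\al^2\|X\|^2$, uniformly for
$|\al|\ge1$. By \eqref{eq:A}, $M_\al$ maps $(\xi,\zeta)$ to $(\zeta,\zeta_1)$, where
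\[
\Delta_\al\zeta_1=2\big((u\zeta')'-\al^2u\zeta\big)+(m\xi')'-\al^2m\xi .
\]
Consequently
\[
(M_\al X,X)_E=B_m(\zeta,\xi)+B_m(\xi,\zeta)+2B_u(\zeta,\zeta)\in\R .
\]
So $M_\al$ is self-adjoint for this inner product, and $\|X(t)\|_E$ is constant. This
proves the second assertion of the remark.

For the first, we use Kato's smoothing theorem \cite{Kato}: if $M$ is self-adjoint,
$K$ is a bounded operator into another Hilbert space, and
$\sup_{c\notin\R}\|K(c-M)^{-1}K^*\|<\infty$, then
$\int_\R\|Ke^{-itM}X_0\|^2\dd t\le C\|X_0\|^2$ for all $X_0$. Take
$KX=(\xi,\zeta)\in L^2\times L^2$. Then $K^*(f,g)$ is obtained by solving
$-(m\xi')'+\al^2m\xi=f$ and $-\Delta_\al\zeta=g$, so $K^*$ is bounded from
$L^2\times L^2$ to $H^2\times H^2$. Hence $KR(c)K^*$ is uniformly bounded for
$c\in\Omega$ by \eqref{eq:subst} and \eqref{eq:bound}, for $|\re c|\ge\Lambda$ by the
Neumann series, and for $|\im c|\ge1$ by self-adjointness. Kato's theorem gives
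$\|X\|_{L^2_tL^2_y}\lesssim\|X_0\|_{H^1}$, and $\|\pa_tX\|\lesssim\|X\|$ as before.
\qed

\end{document}
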